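\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}

\begin{document}

\title{A short proof of the diameter bound for K\"ahler metrics\\ with density in Orlicz space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the diameter bound and the volume non-collapsing estimate of L.~Zhang and Z.~Zhang for K\"ahler metrics whose volume density is bounded in an Orlicz space. First, we bound the radius of a geodesic ball in terms of its volume, using one auxiliary Monge-Amp\`ere equation and one integration by parts at each dyadic volume scale. Second, we deduce both estimates by H\"older's inequality. The only results quoted are Yau's theorem and the positivity of Tian's $\alpha$-invariant. No uniform $L^\infty$-estimate, Green's function or Sobolev inequality is used. The proof works under a weaker hypothesis, which on the scale $L(\log L)^n(\log\log L)^p$ reads $p>2n-1$ and is sharp there.
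\end{abstract}

\tableofcontents

\section{Introduction}

By Yau's solution of the Calabi conjecture \cite{Ya78}, K\"ahler metrics in a given class are parametrized by their volume forms, through a complex Monge-Amp\`ere equation (CMA). Ko{\l}odziej \cite{Ko98} showed that a mild Orlicz bound on the volume density already bounds the potential. It is natural to ask whether such a bound also controls the diameter and the volume of small balls, since these two quantities give Gromov-Hausdorff precompactness.

Fu-Guo-Song \cite{FGS20} obtained diameter bounds in the presence of a Ricci lower bound. Two methods later removed the curvature assumption. The first, due to Y.~Li \cite{Li21}, passes through the modulus of continuity of the potential. Along these lines Guedj-Guenancia-Zeriahi \cite{GGZ} treated densities in $L(\log L)^n(\log\log L)^p$, $p>2n$, for classes in a compact subset of the K\"ahler cone. The second, due to Guo-Phong-Song-Sturm \cite{GPSS1}, estimates the Green's function by the auxiliary equations of Guo-Phong-Tong \cite{GPT23}, and allows the class to degenerate. See \cite{GPSS2,GuTo25,Vu26} for its final form for densities in $L(\log L)^p$, $p>n$, and Liu \cite{Liu24} for weaker Orlicz bounds. L.~Zhang and Z.~Zhang \cite{ZZ} extended the second method to general Orlicz spaces.

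The shortest related argument we know is the recent proof of the uniform Sobolev inequality by Guo-Song-Sturm \cite{GSS1}. It replaces the Green's function by a Poisson equation. It still relies on the uniform $L^\infty$-estimate for the CMA, and it is written for $L(\log L)^p$, $p>n$. Those authors also remark, without details, that sharp diameter bounds can be obtained by combining it with their heat flow proof \cite{GSS2} of Ko{\l}odziej's estimate.

In this paper we prove the main theorem of \cite{ZZ} directly, without bounding any potential in $L^\infty$ and without solving any linear equation. The whole argument is contained in Sections \ref{sec-radius} and \ref{sec-main}.

The set-up is that of \cite{ZZ}. Let $(X,\omega_0)$ be a compact connected K\"ahler manifold of dimension $n\ge2$, and let $\theta$ be a smooth closed real $(1,1)$-form with $\theta\le A\omega_0$ for some $A>0$. Let
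$$\omega=\theta+\ddb\varphi_0,\qquad \sup\varphi_0=0,$$
be a (smooth) K\"ahler metric. Write $[\omega^n]=\int_X\omega^n$, and define two probability measures and a density $F$ by
\begin{equation}\label{CMA}
\mu=\frac{\omega^n}{[\omega^n]},\qquad \nu=\frac{\omega_0^n}{[\omega_0^n]},\qquad \mu=F\nu .
\end{equation}
Geodesic balls $B_r(x)$ are always taken with respect to $\omega$.

\subsection{A priori estimate for geodesic balls}

Our basic estimate involves no Orlicz space.

\begin{theorem}\label{thm-radius}
Put $\varrho(s)=\mu\{F>e^s\}$. There is $C=C(\omega_0,A,n)$ such that every geodesic ball with $m=\mu(B_r(x))\le\frac12$ satisfies
\begin{equation}\label{radius}
r\le C\,m^{\frac1{2n}}\sqrt{\log\tfrac1m}+C\int_0^\infty\min\{m,\varrho(s)\}^{\frac1{2n}}\frac{ds}{\sqrt s}.
\end{equation}
\end{theorem}

The idea is as follows. Concentrating Monge-Amp\`ere mass on the ball produces a function $u$ with $\Delta u\ge cm^{-1/n}$ there. By the $\alpha$-invariant, $|u|$ is on average at most of the order of $\log(F/m)$. A Caccioppoli inequality then shows that the outer half of the ball, measured by volume, is thin. It remains to add up the widths of the successive halves.

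The ingredients have precedents. Mass concentration by Yau's theorem goes back to Demailly \cite{De93}. Turning an auxiliary CMA into a lower bound for a Laplacian is the device of \cite{GPT23,GPSS1}, and W.~Zhang and Y.~Zhang \cite[Lemma 2.2]{WY2} apply it to mass concentrated on a set. Auxiliary solutions controlled only through their moments serve as test functions in \cite{GSS2}. Our integration by parts is the one behind Yau's $L^p$ Liouville theorem \cite{Ya76}; a similar one, and the use of sets of measure at most $\frac12$, appear in \cite{GSS1}. Iteration over concentric balls is familiar from Faber-Krahn inequalities \cite{Ca96}. Our contribution is to apply the Caccioppoli inequality to the auxiliary potential itself, so that an average of $|u|^{3/2}$ is all that has to be estimated.

\subsection{Geometric estimates in Orlicz space}

For an $N$-function $\Phi$ (see Section \ref{sec-Orlicz}) put $W(s)=e^{-s}\Phi(e^s)$. Our integrability condition is
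\begin{equation}\label{condition}
J(T):=\int_T^\infty\left(\frac{s^n}{W(s)}\right)^{\frac1{2n-1}}\frac{ds}{s}<\infty\qquad\mbox{for large }T.
\end{equation}
Let $g_0(t)=t$ and $g_{i+1}=\log(1+g_i)$.

\begin{theorem}[Main Theorem]\label{thm-main}
Let $\Phi$ satisfy {\rm(\ref{condition})} and let $\|F\|_{L^\Phi}\le K$. Then
\begin{equation}
\diam(X,\omega)\le D,\qquad \frac{\vol(B_r(x))}{[\omega^n]}\ge v(r)\quad\mbox{for all }x\in X,\ r>0,
\end{equation}
where the constant $D$ and the positive function $v$ depend only on $\omega_0,\Phi,A,K,n$, and $v(r)\to0$ as $r\to0$. Condition {\rm(\ref{condition})} holds in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\Phi$ satisfies the hypotheses of {\rm\cite[Theorem 4.7]{ZZ}}, recalled in Section {\rm\ref{sec-conditions}};
\item[\rm(ii)] $\Phi\ge c\,g_0\,g_1^n\,(g_2\cdots g_{k-1})^{2n-1}g_k^p$ near infinity, for some $c>0$, $k\ge2$ and $p>2n-1$.
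\end{itemize}
\end{theorem}

Case (i) gives the Main Theorem of \cite{ZZ}. Case (ii), in which the bracket is empty for $k=2$, contains \cite[Theorem 1.4]{ZZ}, where $2n$ appears in place of $2n-1$. Section \ref{sec-example} shows that $p=2n-1$ cannot be allowed. Explicit functions $v$ are given in Sections \ref{sec-slow} and \ref{sec-poly}. They improve those of \cite{ZZ}, and for $L(\log L)^p$ and $L^p$ they recover the optimal bounds of W.~Zhang and Y.~Zhang \cite{WY1,WY2}.

\begin{remark}
The paper \cite{ZZ} also contains $L^\infty$, stability and Green's function estimates. We neither use nor reprove them.
\end{remark}

\section{Preliminary results}

\subsection{Orlicz space}\label{sec-Orlicz}

An $N$-function is a continuous convex function $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. By convexity, $W$ is nondecreasing. The Luxemburg norm $\|F\|_{L^\Phi}$ is the infimum of all $b>0$ with $\int_X\Phi(F/b)\,d\nu\le1$. Thus $\|F\|_{L^\Phi}\le K$ gives
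\begin{equation}\label{Orlicz}
\int_XW\big(\log(F/K)\big)\,d\mu=K\int_X\Phi(F/K)\,d\nu\le K.
\end{equation}
The complementary function of $\Psi:[0,\infty)\to[0,\infty)$ is $\Psi^*(y)=\sup_{t\ge0}(yt-\Psi(t))$. Young's inequality $yt\le\Psi(t)+\Psi^*(y)$ holds by definition.

\subsection{Integrability conditions}\label{sec-conditions}

This subsection serves only to compare hypotheses. In \cite[Theorem 4.7]{ZZ} one is given a second $N$-function $\Phi_1$ such that
\begin{itemize}
\item[(C1)] $\Phi(t)/\Phi_1(t)\to\infty$ as $t\to\infty$;
\item[(C2)] $\int_0^\infty h_1(s)^{-1/n}ds<\infty$, where $h_1(s)=(\Phi_1^*)^{-1}(e^s)$;
\item[(C3)] $\frac{\Phi_1(st)}{st}\le L\big(\frac{\Phi_1(s)}s+\frac{\Phi_1(t)}t\big)$ for some $L$ and all $s,t\ge1$.
\end{itemize}
One is also given a positive increasing function $\Phi_2$ on $[0,\infty)$ with $\Phi_2(\Phi_1(t)/t)=\Phi(t)/t$ for $t\ge1$. Setting
$$E_1(t)=\big(t^2/\Phi_1(t)\big)^{\frac1{n-1}},\qquad E_2(t)=\inf\{y>0\,|\,\Phi_2^*(y^n)\ge ty\},\qquad E=\min(E_1,E_2),$$
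one finally assumes
\begin{equation}\label{E-condition}
\int_1^\infty\frac{dt}{tE(t)}<\infty.
\end{equation}

\begin{lemma}\label{lem-compare}
Conditions {\rm(C2)} and {\rm(\ref{E-condition})} imply {\rm(\ref{condition})}.
\end{lemma}
\begin{proof}
Put $W_1(s)=e^{-s}\Phi_1(e^s)$, $a(s)=s/W_1(s)^{1/n}$ and $b(s)=1/E_2(s)$. Here $E_2$ is finite because $\Phi_2^*(y^n)\ge y^n-\Phi_2(1)$. Young's inequality gives $h_1(s)e^s\le\Phi_1(e^s)+e^s$, that is, $h_1\le W_1+1$. So by (C2) and (\ref{E-condition}), both $a$ and $b$ are integrable against $ds/s$ near infinity. Since $W_1$ and $E_2$ are nondecreasing, it follows that $a,b\to0$.

Let $s$ be large and $y=E_2(s)/2$. Then $y\ge1$, $W_1(s)\ge s^n\ge2s$, and $\Phi_2^*(y^n)<sy$. As $\Phi_2(W_1(s))=W(s)$, Young's inequality gives
$$y^nW_1(s)\le W(s)+sy\le W(s)+\tfrac12y^nW_1(s).$$
Hence $s/W(s)^{1/n}\le4ab\le1$, and
$$\big(s^n/W(s)\big)^{\frac1{2n-1}}\le(4ab)^{\frac n{2n-1}}\le\sqrt{4ab}\le a+b.$$
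This proves (\ref{condition}).
\end{proof}

\subsection{Two classical theorems}

\begin{theorem}[Yau \cite{Ya78}]\label{Yau}
For every smooth $f>0$ with $\int_Xf\,d\mu=1$ there is a smooth $\psi$ with $\sup\psi=0$ such that $\omega'=\theta+\ddb\psi$ is K\"ahler and $(\omega')^n=f\omega^n$.
\end{theorem}

\begin{theorem}[Tian {\cite[Proposition 2.1]{Ti87}}]\label{Tian}
There are $\alpha,C_0>0$, depending only on $(X,\omega_0)$ and $A$, such that $\int_Xe^{-\alpha\psi}d\nu\le C_0$ for every smooth $\psi$ with $A\omega_0+\ddb\psi\ge0$ and $\sup\psi=0$.
\end{theorem}

Theorem \ref{Yau} is used only as an existence statement. Since $\theta\le A\omega_0$, Theorem \ref{Tian} applies to its solution $\psi$ and to $\varphi_0$.

\section{Radius of a geodesic ball}\label{sec-radius}

Let $\Delta=2\tr_\omega\ddb$ be the Laplace-Beltrami operator of $\omega$, and write $\fint_B=\mu(B)^{-1}\int_B$. A geodesic sphere lies in the image of a Euclidean sphere under the exponential map, so it has measure zero. In particular $\mu(B_r(x))$ is continuous in $r$.

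\subsection{A Caccioppoli inequality}

\begin{lemma}\label{lem-Cacc}
Let $B'=B_{r'}(x)\subset B=B_r(x)$ with $\mu(B')=\frac12\mu(B)$. If $u\in C^\infty(X)$ satisfies $\Delta u\ge\lambda$ on $B$ for a constant $\lambda>0$, then
\begin{equation}
\lambda\,(r-r')^2\le C\left(\fint_B|u|^{3/2}d\mu\right)^{2/3}
\end{equation}
for an absolute constant $C$.
\end{lemma}
\begin{proof}
Scaling $u$ and $\lambda$, we may assume that $\fint_B|u|^{3/2}d\mu=1$. Let $\chi(t)=e^t$ for $t\le0$ and $\chi(t)=\sqrt{1+2t}$ for $t\ge0$. This is a positive $C^1$ function with $\chi'>0$ and $\chi^2/\chi'\le(1+2|t|)^{3/2}$. The function $\eta=(r-d_\omega(x,\cdot))_+$ is $1$-Lipschitz and vanishes outside $B$. Integrating by parts and completing the square,
\begin{align*}
\lambda\int_B\eta^2\chi(u)\,d\mu\le\int_X\eta^2\chi(u)\Delta u\,d\mu
&\le\int_B\Big(2\eta\chi(u)|\nabla u|-\eta^2\chi'(u)|\nabla u|^2\Big)d\mu\\
&\le\int_B\frac{\chi(u)^2}{\chi'(u)}\,d\mu\le3^{3/2}\mu(B).
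\end{align*}
By Chebyshev's inequality, $\mu(B\cap\{|u|>4\})\le\frac18\mu(B)$. So $\chi(u)\ge e^{-4}$ on a subset of $B'$ of measure at least $\frac38\mu(B)$. Since $\eta\ge r-r'$ on $B'$, the left hand side is at least $\frac38e^{-4}\lambda(r-r')^2\mu(B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-radius}}

Let $B=B_r(x)$ and $m=\mu(B)\le\frac12$. In this proof the constants $C$ depend only on $\omega_0,A,n$.

\medskip
{\bf Step 1.} Concentrate the mass on $B$.

Since $\mu(\overline B)=m$, there is a smooth $f>0$ with $\int_Xf\,d\mu=1$ and $f\ge\frac3{4m}$ on $B$. Take $\psi$ and $\omega'$ from Theorem \ref{Yau}, and put $u=\psi-\varphi_0$. By the arithmetic-geometric mean inequality and $m\le\frac12$,
\begin{equation}\label{Laplace}
\Delta u=2(\tr_\omega\omega'-n)\ge2n(f^{1/n}-1)\ge c_nm^{-1/n}\quad\mbox{on }B,
\end{equation}
where $c_n=2n\big((\frac34)^{1/n}-(\frac12)^{1/n}\big)>0$. As $|u|\le\max(-\psi,-\varphi_0)$, Theorem \ref{Tian} gives
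\begin{equation}\label{exp}
\int_Xe^{\alpha|u|}d\nu\le2C_0.
\end{equation}

{\bf Step 2.} Bound the width of the outer half of $B$.

Where $e^{\alpha|u|/2}\le F/m$, we have $|u|\le\frac2\alpha(\log\frac1m+\log_+F)$. Elsewhere $F<me^{\alpha|u|/2}$, so $|u|^{3/2}F\le Cme^{\alpha|u|}$. By (\ref{exp}) and $\mu=F\nu$,
$$\fint_B|u|^{3/2}d\mu\le C\fint_B\Big(\sqrt{\log\tfrac1m}+\sqrt{\log_+F}\Big)^3d\mu+C.$$
The last constant can be absorbed, since $\log\frac1m\ge\log2$. Write $\sqrt{\log_+F}=\int_0^\infty\mathbf 1_{\{F>e^s\}}\frac{ds}{2\sqrt s}$ and apply Minkowski's inequality in $L^3(B,\mu/m)$. If $\mu(B_{r'}(x))=m/2$, then Lemma \ref{lem-Cacc} and (\ref{Laplace}) give
\begin{equation}\label{width}
r-r'\le Cm^{\frac1{2n}}\left(\fint_B|u|^{3/2}d\mu\right)^{\frac13}
\le Cm^{\frac1{2n}}\left(\sqrt{\log\tfrac1m}+\int_0^\infty\min\Big\{1,\frac{\varrho(s)}m\Big\}^{\frac13}\frac{ds}{\sqrt s}\right).
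\end{equation}

{\bf Step 3.} Add up the widths.

Put $m_j=2^{-j}m$ and choose $r=r_0>r_1>\cdots$ with $\mu(B_{r_j}(x))=m_j$. Balls of positive radius have positive volume, so $r_j\to0$ and $r=\sum_{j\ge0}(r_j-r_{j+1})$. Apply (\ref{width}) to each $B_{r_j}(x)$. Then (\ref{radius}) follows from the inequalities
$$\sum_{j\ge0}m_j^{\frac1{2n}}\sqrt{\log\tfrac1{m_j}}\le Cm^{\frac1{2n}}\sqrt{\log\tfrac1m},\qquad
\sum_{j\ge0}m_j^{\frac1{2n}}\min\Big\{1,\frac a{m_j}\Big\}^{\frac13}\le C\min\{m,a\}^{\frac1{2n}},$$
where $a=\varrho(s)\ge0$. The first holds because $\log\frac1{m_j}\le(1+j)\log\frac1m$. In the second, since $\frac1{2n}<\frac13$, every term is at most $\min\{m,a\}^{\frac1{2n}}$. The terms with $m_j\le a$ and those with $m_j>a$ form two geometric progressions, with ratios $2^{-\frac1{2n}}<1$ and $2^{\frac13-\frac1{2n}}>1$. Each progression therefore sums to at most $C(n)$ times its largest term.\qed

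\section{Diameter and volume bounds}

From now on the constants $C$ and $c$ may also depend on $\Phi$ and $K$.

\subsection{Proof of Theorem \ref{thm-main}}\label{sec-main}

Fix $T_0\ge\max(1,\log K)$ with $W(T_0)>0$. Given $T\ge T_0$, let $l$ be the integer with $T\le2^{l-1}<2T$, and put
$$X_i=\{2^i<\log(F/K)\le2^{i+1}\},\qquad i\ge l.$$
By (\ref{Orlicz}), $\sum_iW(2^i)\mu(X_i)\le K$. For $s\ge2^{l+1}$, the set $\{F>e^s\}$ is covered by those $X_i$ for which $s<2^{i+2}$. By the subadditivity of $t\mapsto t^{1/2n}$ and H\"older's inequality,
\begin{align*}
\int_{2^{l+1}}^\infty\varrho(s)^{\frac1{2n}}\frac{ds}{\sqrt s}\le4\sum_{i\ge l}2^{\frac i2}\mu(X_i)^{\frac1{2n}}
&\le4K^{\frac1{2n}}\Bigg(\sum_{i\ge l}\Big(\frac{2^{in}}{W(2^i)}\Big)^{\frac1{2n-1}}\Bigg)^{1-\frac1{2n}}\\
&\le CJ(T)^{1-\frac1{2n}}.
\end{align*}
In the last step we compared the $i$-th term with the integral over $[2^{i-1},2^i]$, using the monotonicity of $W$. The range $0<s<2^{l+1}$ contributes at most $Cm^{1/2n}\sqrt T$ to the integral in (\ref{radius}). So every ball with $m=\mu(B_r(x))\le\frac12$ satisfies
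\begin{equation}\label{key}
r\le C\,m^{\frac1{2n}}\sqrt{T+\log\tfrac1m}+CJ(T)^{1-\frac1{2n}},\qquad\forall~T\ge T_0.
\end{equation}
Taking $T=T_0m^{-1/2n}$ we get
\begin{equation}\label{epsilon}
r\le\varepsilon(m):=Cm^{\frac1{4n}}+CJ\big(T_0m^{-\frac1{2n}}\big)^{1-\frac1{2n}}.
\end{equation}
The function $\varepsilon$ is continuous and strictly increasing on $(0,\frac12]$, and $\varepsilon(m)\to0$ as $m\to0$.

Put $R=\varepsilon(\frac12)$. By (\ref{epsilon}), every ball of radius larger than $R$ has measure larger than $\frac12$. Any two such balls meet, so $\diam(X,\omega)\le2R$. Again by (\ref{epsilon}), the volume bound holds with $v(r)=\varepsilon^{-1}(\min\{r,R\})$.

Finally, condition (\ref{condition}) holds in case (i) by Lemma \ref{lem-compare}, and in case (ii) by (\ref{J-slow}) below.\qed

\subsection{Slow growth $N$-functions}\label{sec-slow}

Here and in Section \ref{sec-poly} we take $0<r\le1$, and we enlarge $T_0$ so that the stated lower bounds for $W$ hold on $[T_0,\infty)$. It is enough to treat balls with $m\le\frac12$, since the others are covered by adjusting the constants.

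In case (ii), the inequality $g_{i+1}(e^s)\ge g_i(s)$ gives $W\ge c\,g_0^n(g_1\cdots g_{k-2})^{2n-1}g_{k-1}^p$. Since $g_{k-1}'$ is comparable to $1/(g_0\cdots g_{k-2})$ on $[1,\infty)$,
\begin{equation}\label{J-slow}
J(T)\le C\int_T^\infty\frac{g_{k-1}'(s)\,ds}{g_{k-1}(s)^{\frac p{2n-1}}}\le C\,g_{k-1}(T)^{-\frac{p-2n+1}{2n-1}}.
\end{equation}
So (\ref{epsilon}) gives $r\le Cg_{k-1}(1/m)^{-\frac{p-2n+1}{2n}}$. If $G_{k-1}$ denotes the inverse function of $g_{k-1}$, this reads
\begin{equation}\label{vol-slow}
\mu(B_r(x))\ge\frac1{G_{k-1}\big(Cr^{-\frac{2n}{p-2n+1}}\big)}.
\end{equation}
For $k=2$ the corresponding exponent in \cite[Corollary 4.11]{ZZ} is $\frac{2n}{p-2n}$. For $k\ge3$ that corollary gives a $(k-1)$-fold exponential. But its $N$-functions all dominate $g_0g_1^ng_2^{2n}$, so (\ref{vol-slow}) with $k=2$ and $p=2n$ yields $\mu(B_r(x))\ge\exp(-Cr^{-2n})$ for all of them.

Suppose next that $\Phi\ge c\,g_0g_1^p$ near infinity, with $p>n$. Then $W(s)\ge cs^p$ and $J(T)^{1-\frac1{2n}}\le CT^{-\frac{p-n}{2n}}$. Taking $T=T_0m^{-1/p}$ in (\ref{key}) gives $r\le Cm^{\frac{p-n}{2np}}$, that is,
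\begin{equation}
\mu(B_r(x))\ge c\,r^{\frac{2np}{p-n}}.
\end{equation}
This is the volume estimate of \cite[Theorem 1.1]{WY1}.

\subsection{Polynomial growth $N$-functions}\label{sec-poly}

If $\Phi(t)\ge ct^p$ near infinity, with $p>1$, then $W(s)\ge ce^{(p-1)s}$ and $J(T)\le Ce^{-cT}$. Taking for $T$ a large multiple of $\log\frac1m$ in (\ref{key}) gives $r^{2n}\le Cm\log^n\frac1m$. In particular $r^{2n}\le C\sqrt m$, so $\log\frac1m\le C\log\frac er$. Hence
\begin{equation}
\mu(B_r(x))\ge\frac{c\,r^{2n}}{\log^n(e/r)},
\end{equation}
which is the volume estimate of \cite[Theorem 1.1]{WY2}.

\section{An example}\label{sec-example}

We show that the range $p>2n-1$ in Theorem \ref{thm-main}(ii) is optimal. Radial examples of this kind are studied in \cite{GGZ}. For the boundedness of radial potentials, a similar gain of one in the exponent, also by H\"older's inequality, was observed by Guedj-Lu \cite{GuLu25}.

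\begin{example}
Let $k\ge2$, and let $\Phi$ be an $N$-function with $\Phi\le Cg_0g_1^n(g_2\cdots g_k)^{2n-1}$ near infinity. On $X=\mathbb P^n\supset\mathbb C^n$ put
$$\omega_j=\ddb\log(|z|^2+e^{-j}),\qquad j\ge0.$$
Thus $\theta=\omega_0$ is the Fubini-Study metric, and $\omega_j$ is its pull-back by $z\mapsto e^{j/2}z$. Let $\Lambda=g_1\cdots g_k$ and $c_j=\kappa\,(j\Lambda(j))^{-2}$ for $j\ge1$, with $\kappa>0$ so small that $\sum_{j\ge1}c_j<1$. For $N\ge1$ consider the K\"ahler metric
$$\omega=\sum_{j=0}^Nc_j\omega_j\in[\omega_0],\qquad c_0=1-\sum_{j=1}^Nc_j.$$
All constants below are independent of $N$.

A path from the origin to the unit sphere crosses each of the disjoint shells $\{e^{-j}<|z|^2<e^{1-j}\}$, $j\ge1$. The $\omega_j$-width of the $j$-th shell does not depend on $j$. Hence
$$\diam(X,\omega)\ge c\sum_{j=1}^N\sqrt{c_j}\longrightarrow\infty\qquad\mbox{as }N\to\infty.$$

It remains to bound the density. The eigenvalues of $\omega_j$ with respect to $\omega_0$ are $q$ and $e^{-j}q^2$, where $q=\frac{1+|z|^2}{e^{-j}+|z|^2}$. So $F\le(1+|z|^{-2})^{2n}$. By Stokes' theorem, a smooth radial metric $\ddb\gamma(\log|z|^2)$ gives the ball $\{|z|^2\le e^t\}$ the Monge-Amp\`ere mass $(2\pi\gamma'(t))^n$. Therefore, for $s\ge1$,
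$$\mu\{|z|^2\le e^{-s}\}^{1/n}=\sum_{j=0}^N\frac{c_j}{1+e^{s-j}}\le e^{-s/2}+\sum_{j\ge s/2}c_j\le\frac C{s\Lambda(s)^2}.$$
On the shell $\{e^{-2s}<|z|^2\le e^{-s}\}$ we have $\Phi(F)/F\le Cs^n\big(g_1(s)\cdots g_{k-1}(s)\big)^{2n-1}$. Summing over $s=2^i$ gives
$$\int_X\Phi(F)\,d\nu\le C+C\sum_{i\ge0}\frac1{g_1(2^i)\cdots g_{k-1}(2^i)\,g_k(2^i)^{2n}}<\infty.$$
So $\|F\|_{L^\Phi}$ stays bounded while the diameter tends to infinity.
\end{example}

\end{document}
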